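\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\Ht}{\widetilde{\mathcal H}}
\newcommand{\BB}{\mathcal B}
\newcommand{\HCK}{\mathcal H_{\mathrm{CK}}}
\newcommand{\DCK}{\Delta_{\mathrm{CK}}}
\newcommand{\eCK}{\varepsilon_{\mathrm{CK}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\un}{\mathbf 1}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\tL}{{}^{\mathrm t}\!L}

\begin{document}

\title[Interacting Hopf algebras of trees and generating sets]{Interacting Hopf algebras of trees and generating sets\\[0.2cm]
{\small a simpler proof of the theorem of\\ Calaque, Ebrahimi-Fard and Manchon}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calaque, Ebrahimi-Fard and Manchon showed that the extraction-contraction coaction on rooted forests is compatible with the Connes--Kreimer coproduct. We give a simpler proof. When a forest is viewed as a poset, contracting a subforest amounts to restricting the order to a subset which generates the forest as an upper set. With this description, both sides of the compatibility identity expand directly into the same sum over pairs of sets of vertices. The cuts of a forest never have to be compared with those of its quotients, and neither induction nor duality is used. We deduce the action on the Connes--Kreimer Hopf algebra by biderivations and automorphisms, and the distributivity of substitution over composition of $B$-series.
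\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Rooted trees have been used to organize calculations with differential equations ever since Cayley \cite{Cay}. In Butcher's theory of Runge--Kutta methods \cite{But}, and later in the work of Connes and Kreimer on renormalization \cite{CK}, the basic operation is to cut a tree into a crown and a trunk. It defines the Hopf algebra $\HCK$. A second operation, the contraction of subtrees, lies behind the substitution law for $B$-series of Chartier, Hairer and Vilmart \cite{CHV1,CHV2}. Calaque, Ebrahimi-Fard and Manchon \cite{CEM} built from it a Hopf algebra $\HH$ and a coaction $\Phi:\HCK\to\HH\otimes\HCK$. Their main result \cite[Theorem 8]{CEM} is the identity
\begin{equation}
\label{eq:main}
(\Id\otimes\DCK)\circ\Phi=m^{1,3}\circ(\Phi\otimes\Phi)\circ\DCK ,
\end{equation}
where $m^{1,3}(a\otimes b\otimes c\otimes d)=ac\otimes b\otimes d$. It implies that the characters of $\HH$ act on $\HCK$ by Hopf algebra automorphisms, and the infinitesimal characters by biderivations \cite[Proposition 10]{CEM}.

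\smallskip

Identities of this type have since been obtained in many settings, including oriented graphs \cite{Man}, finite topologies \cite{FFM} and the decorated trees of regularity structures \cite{BHZ}. The methods include recursion on the tree \cite{Bru,BM}, pre-Lie morphisms and operads \cite{BCFP,F1}, and polynomial realizations \cite{F2}. Kock \cite{Ko} derives a general form of \eqref{eq:main} by showing that a single groupoid, of trees carrying a partition and a compatible cut, computes both sides. These approaches aim at greater generality and need more preparation. For \eqref{eq:main} itself, the simplest earlier proof we know is the original one. It is short, and it rests on matching the cuts of a contracted forest with certain cuts of the initial forest, and then commuting the cut with the contraction.

In this paper we remove that step. We write both $\Phi$ and $\DCK$ as sums over subsets of one poset, so that no quotient occurs. The identity then comes down to the observation that choosing an upper set together with a generating set of it is the same as choosing an arbitrary subset. The whole proof consists of Lemma~\ref{lem:gen} and the two paragraphs following Theorem~\ref{thm:main}. It is compared with the original in Remark~\ref{rmk:compare}.

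The ingredients are not new. The description of contraction by an induced order is used by H\'enard and Maillard for random trees \cite{HM}, and corresponds to the deletion of a node in tree editing \cite{Tai}. Describing a crown as the set of vertices above some given ones is standard, see e.g.\ \cite{FNT}. The idea of one index set for both sides is explicit in \cite{Ko}. Our contribution is to combine them into a proof of \eqref{eq:main}, which we have not seen done elsewhere. No result of \cite{CEM} is used in the proof.

\smallskip

The paper is organized as follows. Sections \ref{sect:prelim} and \ref{sect:rt} fix the algebraic and combinatorial vocabulary. In section \ref{sect:hopf} the coproduct of $\HH$ is expressed through generating sets. Section \ref{sect:ck} contains the proof of the theorem and the statement on biderivations and automorphisms. Section \ref{sect:B} gives the consequences for $B$-series, and the last section works out an example.

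\section{Preliminaries}
\label{sect:prelim}

The ground field $k$ may have any characteristic. Let $\BB$ be a bialgebra with counit $\varepsilon$. A \emph{character} of $\BB$ is a unital algebra morphism $\BB\to k$. An \emph{infinitesimal character} is a linear form $a$ such that $a(xy)=a(x)\varepsilon(y)+\varepsilon(x)a(y)$. A \emph{biderivation} is a derivation $D$ which also satisfies $\Delta\circ D=(D\otimes\Id+\Id\otimes D)\circ\Delta$.

We use two textbook facts, neither of which enters the proof of Theorem \ref{thm:main}. A connected graded bialgebra is a Hopf algebra, and a bialgebra morphism between Hopf algebras commutes with the antipodes. See \cite{Sw} for background.

\section{Rooted forests and their subsets}
\label{sect:rt}

We regard a \emph{rooted forest} $u$ as a finite poset in which the elements below any given element form a chain. The \emph{roots} are the minimal elements. Every other vertex $y$ has a \emph{parent}, the greatest vertex strictly below $y$, and the edges join these vertices to their parents. Thus an edge is determined by its upper end.

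A subset $X\subseteq u$ always carries the induced order, for which it is again a rooted forest. We put
\[
\up X=\{y\in u:\ y\ge x\text{ for some }x\in X\}.
\]
The subset $X$ is an \emph{upper set} if $\up X=X$. It \emph{generates} $u$ if $\up X=u$, that is, if it contains all the roots. An upper set, or the complement of one, contains every vertex lying between two of its vertices. Its edges are therefore just the edges of $u$ with both ends in it.

For a generating set $S$, we denote by $u_S$ the forest obtained from $u$ by erasing the edges whose upper end lies in $S$. All vertices are kept, and the roots of $u_S$ are the elements of $S$.

The isomorphism classes of rooted forests form a basis of a commutative algebra, whose product is the disjoint union and whose unit $\un$ is the empty forest. Inside a tensor, a forest or a subset stands for its isomorphism class. The one-vertex tree is written $\bullet$.

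\section{The rooted tree Hopf algebra $\HH$}
\label{sect:hopf}

\subsection{Definition}

A \emph{spanning subforest} $s$ of $u$ is obtained by erasing some edges and keeping all vertices. The forest $u/s$ is obtained from $u$ by shrinking each component of $s$ to a point. Following \cite[Section 4]{CEM}, let $\Ht$ be the algebra of forests equipped with the algebra morphism
\[
\Delta(u)=\sum_{s}s\otimes u/s ,
\]
the sum running over spanning subforests. The counit $\varepsilon$ is $1$ on forests without edges and $0$ on the other forests. The algebra $\HH$ is the quotient of $\Ht$ by the relation $\bullet=\un$. In $\HH$ the isolated vertices of $s$ disappear, so the sum may be read as one over families of disjoint subtrees having at least one edge each.

\subsection{The coproduct in terms of generating sets}

\begin{lem}
\label{lem:gen}
For any rooted forest $u$,
\begin{equation}
\label{eq:gen}
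\Delta(u)=\sum_{S\text{ generates }u}u_S\otimes S .
\end{equation}
\end{lem}

\begin{proof}
Since an edge is determined by its upper end, each spanning subforest $s$ equals $u_S$ for exactly one generating set $S$. Name each vertex of $u/s$ after the root of the component it comes from, an element of $S$. If $y\in S$ has parent $x$ in $u$, the root of the component of $x$ is the greatest element of $S$ strictly below $y$. So $y$ has the same parent in $u/s$ as in $S$, and $u/s=S$.
\end{proof}

For completeness we check the bialgebra axioms in this notation. They are not needed for identity \eqref{eq:main}.

\begin{prop}
\label{prop:bialg}
$\Ht$ is a bialgebra, and its quotient $\HH$ is a Hopf algebra.
\end{prop}

\begin{proof}
In \eqref{eq:gen}, the forest $u_S$ has no edge only for $S=u$, and $S$ has no edge only when it is the set of roots, in which case $u_S=u$. Hence $\varepsilon$ is a counit.

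Both iterated coproducts of $u$ are sums over pairs $T\subseteq S$ of generating sets of $u$. The term of $(\Id\otimes\Delta)\Delta(u)$ is $u_S\otimes S_T\otimes T$. The term of $(\Delta\otimes\Id)\Delta(u)$ is $u_S\otimes S'\otimes T$, where $S'$ is $S$ with the order induced by $u_T$. In $S_T$ as in $S'$, one has $x<y$ exactly when $x<y$ in $u$ and no $z\in T$ satisfies $x<z\le y$. So the terms agree.

Finally $\bullet$ is grouplike, so $\HH$ is a quotient bialgebra. It is graded by the number of edges, and connected.
\end{proof}

\section{Interaction with the Connes--Kreimer Hopf algebra}
\label{sect:ck}

\subsection{The Connes--Kreimer coproduct}

The Hopf algebra $\HCK$ of \cite{CK} is the algebra of forests with the coproduct
\begin{equation}
\label{eq:CK}
\DCK(u)=\sum_{U\text{ upper set of }u}U\otimes(u\setminus U).
\end{equation}
Here $U$ is the crown and $u\setminus U$ the trunk of an admissible cut, as in \cite[Section 9.1]{CEM}. The counit $\eCK$ vanishes on nonempty forests.

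\subsection{Compatibility with the left coaction}

From now on $\BB$ is either $\Ht$ or $\HH$. The coaction $\Phi:\HCK\to\BB\otimes\HCK$ of \cite[Sections 9.2 and 9.3]{CEM} is the map $\Delta$, with its first factor read in $\BB$ and its second factor in $\HCK$. It is an algebra morphism, it is a left coaction by Proposition \ref{prop:bialg}, and by Lemma \ref{lem:gen} it is given by \eqref{eq:gen}.

\begin{thm}
\label{thm:main}
Identity \eqref{eq:main} holds for $\BB=\Ht$ and for $\BB=\HH$. More precisely, each side sends a forest $u$ to
\[
\sum_{(P,Q)}u_{P\cup Q}\otimes P\otimes Q ,
\]
the sum running over the pairs of subsets of $u$ such that
\begin{equation}
\label{eq:pairs}
Q\cap\up P=\emptyset\qquad\text{and}\qquad\up P\cup\up Q=u .
\end{equation}
\end{thm}

\begin{proof}
On the left-hand side, $\Phi$ chooses a generating set $S$, and $\DCK$ splits it into an upper set $P$ of $S$ and the rest $Q$. The term is $u_{P\cup Q}\otimes P\otimes Q$. The first condition in \eqref{eq:pairs} says that $P$ and $Q$ form such a splitting of $P\cup Q$, and the second says that $P\cup Q$ generates $u$.

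On the right-hand side, $\DCK$ chooses an upper set $U$, with complement $W$, and $\Phi\otimes\Phi$ chooses generating sets $P$ of $U$ and $Q$ of $W$. The term is $U_PW_Q\otimes P\otimes Q$. That $P$ generates $U$ means $U=\up P$, so $P$ is an arbitrary subset of $u$ and determines $U$. That $Q$ generates $W$ means $Q\subseteq u\setminus\up P\subseteq\up Q$, which is \eqref{eq:pairs}. Finally $U_PW_Q=u_{P\cup Q}$, because an edge of $u$ between $W$ and $U$ has for upper end a root of $U$, which lies in $P$, so that this edge is erased in $u_{P\cup Q}$.
\end{proof}

\begin{rmk}
\label{rmk:compare}
In \cite{CEM} the right-hand side is written as a sum over an admissible cut $c$ of $t$ and subforests $s'$, $s''$ of its crown $P^c(t)$ and trunk $R^c(t)$. The subforests are merged into $s=s's''$, and the sums over $c$ and $s$ are then exchanged. The exchange relies on three facts, which are left to the reader there:
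\begin{enumerate}
\item the admissible cuts of $t/s$ correspond bijectively to the admissible cuts of $t$ containing no edge of $s$;
\item the crown of the corresponding cut of $t/s$ is $P^c(t)/s'$;
\item its trunk is $R^c(t)/s''$.
\end{enumerate}
As cuts are taken there to be sets of edges, the total cut of each component also needs a convention of its own.

None of this is required above, since $P$ and $Q$ are the same subsets of $u$ on both sides. The price is Lemma \ref{lem:gen}, which does not involve cuts. The merging of $s'$ and $s''$ survives as the last sentence of the proof. Our terms correspond one-to-one to those of \cite{CEM}, and the simplification lies in the way they are indexed.
\end{rmk}

\begin{rmk}
The description of the two index sets did not use that $u$ is a forest. Define a coproduct on arbitrary finite posets by \eqref{eq:CK}, and let $q\in k$. The same argument shows that $u\mapsto\sum_{\up S=u}q^{|u\setminus S|}\,S$ is a coalgebra endomorphism.
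\end{rmk}

\subsection{Biderivations and automorphisms}

For a linear form $a$ on $\BB$, set $\tL_a=(a\otimes\Id)\circ\Phi:\HCK\to\HCK$. We write $\Phi(x)=\sum x_1\otimes x_0$ and $\DCK(x)=\sum x'\otimes x''$. The multiplicativity of $\Phi$ and Theorem \ref{thm:main} give, respectively,
\begin{equation}
\label{eq:two}
\begin{aligned}
\tL_a(xy)&=\sum a(x_1y_1)\,x_0y_0,\\
\DCK\big(\tL_a(x)\big)&=\sum a(x'_1x''_1)\,x'_0\otimes x''_0 .
\end{aligned}
\end{equation}
The second formula is \cite[Corollary 9]{CEM}.

\begin{prop}
\label{prop:bider}
If $a$ is an infinitesimal character of $\BB$, then $\tL_a$ is a biderivation of $\HCK$. If $\varphi$ is a character of $\BB$, then $\tL_\varphi$ is a Hopf algebra endomorphism of $\HCK$. It is an automorphism if and only if $\varphi(\bullet)\neq0$, which is always the case for $\BB=\HH$.
\end{prop}

\begin{proof}
For the first claim, substitute $a(vw)=a(v)\varepsilon(w)+\varepsilon(v)a(w)$ in both lines of \eqref{eq:two} and use $\tL_\varepsilon=\Id$.

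For a character, \eqref{eq:two} says that $\tL_\varphi$ respects the product and the coproduct. It fixes $\un$, and it respects $\eCK$ because a generating set of a nonempty forest is nonempty. It is thus a bialgebra morphism, hence a Hopf algebra morphism. By \eqref{eq:gen}, $\tL_\varphi(u)$ equals $\varphi(\bullet)^{|u|}\,u$ plus a combination of forests with fewer vertices. So $\tL_\varphi$ is bijective if $\varphi(\bullet)\ne0$, and it kills $\bullet$ otherwise.
\end{proof}

\section{Composition and substitution of $B$-series}
\label{sect:B}

Let $b*c=(b\otimes c)\circ\DCK$ be the convolution of linear forms on $\HCK$. For a linear form $a$ on $\BB$, let $a\star b=b\circ\tL_a$.

\begin{cor}
\label{cor:distrib}
Let $\varphi$ be a character and $a$ an infinitesimal character of $\BB$. For all linear forms $b,c$ on $\HCK$,
\begin{align*}
\varphi\star(b*c)&=(\varphi\star b)*(\varphi\star c),\\
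a\star(b*c)&=(a\star b)*c+b*(a\star c).
\end{align*}
If $b$ is invertible for $*$, so is $\varphi\star b$, and $(\varphi\star b)^{*-1}=\varphi\star b^{*-1}$.
\end{cor}

\begin{proof}
The two displayed identities are the transposes of the coalgebra statements in Proposition \ref{prop:bider}. The last assertion follows from the first identity and $\varphi\star\eCK=\eCK$.
\end{proof}

On the coefficients of $B$-series, $*$ is the composition law and $\star$ is the substitution law \cite{CHV2}, \cite[Section 10]{CEM}. The first identity is therefore the distributivity of substitution over composition found in \cite{CHV1}.

\section{A computation}
\label{sect:comp}

Let $\ell_n$ be the ladder with $n$ vertices, and take $u=\ell_3=\{x<y<z\}$. We write subsets as words. Twelve pairs $(P,Q)$ satisfy \eqref{eq:pairs}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c||c|c|c|c}
S=P\cup Q&u_S&\up P=\emptyset&\up P=z&\up P=yz&\up P=xyz\\ \hline
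x&\ell_3&(\emptyset,x)&&&(x,\emptyset)\\
xy&\ell_1\ell_2&(\emptyset,xy)&&(y,x)&(xy,\emptyset)\\
xz&\ell_2\ell_1&(\emptyset,xz)&(z,x)&&(xz,\emptyset)\\
xyz&\ell_1^3&(\emptyset,xyz)&(z,xy)&(yz,x)&(xyz,\emptyset)
\end{array}
\]
The first two columns give
\[
\Phi(\ell_3)=\ell_3\otimes\ell_1+2\,\ell_1\ell_2\otimes\ell_2+\ell_1^3\otimes\ell_3 .
\]
Note that $S=xz$ is the ladder $\ell_2$, although $x$ and $z$ are not adjacent in $u$. The row of $S$ lists the terms of $u_S\otimes\DCK(S)$, and the column of $U=\up P$ lists those of $m^{1,3}\big(\Phi(U)\otimes\Phi(u\setminus U)\big)$. Both sides of \eqref{eq:main} are equal to
\[
\sum_S u_S\otimes(\un\otimes S+S\otimes\un)
+2\,\ell_1\ell_2\otimes\ell_1\otimes\ell_1
+\ell_1^3\otimes(\ell_1\otimes\ell_2+\ell_2\otimes\ell_1).
\]

\end{document}
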